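# A non-perturbative Fermi's golden rule with decoherence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fermi's golden rule changes when the coherence between electronic states decays in a finite time $\tau$. Zheng and Zheng recently obtained this change for a weakly driven two-level system, with decoherence acting in the fixed or the adiabatic basis. Here we remove the weak-coupling assumption. For any number of levels, any time-dependent Hamiltonian and either basis, we give non-negative rates that reproduce the populations within $6\alpha$, where $\alpha$ is $\tau$ times the largest escape rate. The bound holds at all times, is independent of the number of levels, and is optimal up to its constant. For two levels we also obtain the exact final occupation, as a series that converges for any finite number of damped modes of any strength. For one mode with damping rate $\eta$, we give elementary line shapes whose error is at most $6\eta\tau$ for all amplitudes, frequencies and gaps.

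---

Fermi's golden rule (FGR) replaces quantum dynamics by transition rates. Non-adiabatic molecular dynamics (NAMD) instead propagates the electronic state and damps its coherences on a time scale $\tau$. Zheng and Zheng [1] compared the two approaches for a two-level system (TLS) under a damped stimulation. They derived the final occupation through fourth order in the coupling for one mode, and through second order for several modes. These expansions require weak coupling, and they do not reach the electron–phonon couplings of their own example, monolayer $\mathrm{WS_2}$. In this work we ask which form of FGR survives at arbitrary coupling, and how large its error is.

Decoherence enters NAMD through damped density matrices [2] or random wavefunction collapse [3], and the outcome depends on the basis in which it acts [1,4]. In the fixed basis, exact solutions are known for a resonant hyperbolic-secant pulse [5] and for a single exponential pulse [6]. In the adiabatic basis, the transition probability is known to leading order in the driving speed [7].

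For many levels, decoherence leads to rate equations with Lorentzian rates (see Ref. 8 for a recent account). Bidégaray-Fesquet et al. [9] justified such equations for driven systems, at weak coupling and on fixed time intervals. Moser [10] obtained bounds for all times, but for a constant Hamiltonian with weak couplings and with constants that depend on the network. Ikeuchi and Mori [11] recently gave a time-uniform bound for the related step from Redfield to Lindblad equations. It concerns constant generators and depends on the dimension and the Liouvillian gap. Our main bound needs none of these restrictions.

We set $\hbar=1$ and $\gamma=1/\tau$. Let $|g_1(t)\rangle,\dots,|g_N(t)\rangle$ be the differentiable orthonormal basis in which decoherence acts. In this basis the density matrix obeys

$$\dot D=\mathcal LD\equiv-i[K,D]-\gamma\,\mathcal QD,\qquad K_{ij}=\langle g_i|H|g_j\rangle-i\langle g_i|\dot g_j\rangle. \tag{1}$$

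Here $\mathcal Q$ keeps the off-diagonal elements, $\mathcal P=1-\mathcal Q$ keeps the diagonal ones, and $K(t)$ is piecewise continuous. We take $D(0)$ diagonal and write $p_i=D_{ii}$. As in Ref. 1, detailed balance is not included. The TLS of Ref. 1 is

$$H=\begin{bmatrix}\epsilon_1&V(t)\\V^*(t)&\epsilon_2\end{bmatrix},\qquad V(t)=\sum_sV_se^{(i\omega_s-\eta)t}, \tag{2}$$

with $\eta>0$ and $\omega_{12}=\epsilon_2-\epsilon_1>0$. It starts in $|g_1(0)\rangle$, which is $|1\rangle$ in the fixed basis and the lower eigenstate in the adiabatic basis. We denote the final occupation of $|2\rangle$ by $\mathcal O$. For one mode we write $V_0>0$ and $\omega$, and define $\delta=\omega-\omega_{12}$ and $\Lambda^2=\delta^2+\gamma^2$.

*General rule.* Let $U(t,s)$ be the propagator of $K$ without decoherence. For $i\ne j$ define

$$R_{ij}(t)=\gamma e^{-\gamma t}|U_{ij}(t,0)|^2+\gamma^2\int_0^te^{-\gamma(t-s)}|U_{ij}(t,s)|^2\,ds, \tag{3}$$

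and let $n(t)$ solve

$$\dot n_i=\sum_{j\ne i}(R_{ij}n_j-R_{ji}n_i),\qquad n(0)=p(0). \tag{4}$$

Our main result (SI S2) is that, for every $N$, every $K(t)$, every $\tau$ and all $t\ge0$,

$$\boxed{\;\Big(\sum_i|p_i(t)-n_i(t)|^2\Big)^{1/2}\le6\alpha,\qquad \alpha=\tau\,\sup_t\max_j\sum_{i\ne j}R_{ij}(t).\;} \tag{5}$$

Equ. 3 is the collapse rate times the coherent transition probability since the last collapse. This picture is familiar from collision broadening [12], measurement-induced decay [13] and the relaxation-time theory of transport [14]. The new statement is equ. 5: the rate equation is valid whenever the rates it predicts are small compared with $1/\tau$.

The error does not accumulate, however many transitions occur. Since $U$ is not expanded, equ. 3 includes Stark shifts, multi-phonon resonances and transitions through intermediate levels. No rate equation with non-negative rates that keeps equal populations stationary can guarantee an error below $\alpha/\sqrt2$ (SI S2).

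*Fixed basis.* For one mode of constant amplitude $V$, equ. 3 tends to

$$R=\frac{2\gamma V^2}{\delta^2+\gamma^2+4V^2}, \tag{6}$$

a saturated line of the Karplus–Schwinger form [12]. For $V\ll\gamma$ it is FGR with a Lorentzian of width $\gamma$. Integrating equ. 6 over the decaying amplitude gives an elementary line shape. We prove in SI S4 that, for all $V_0$, $\omega$ and $\omega_{12}$,

$$\left|\mathcal O-\frac12\Big[1-\Big(1+\frac{4V_0^2}{\Lambda^2}\Big)^{-\gamma/2\eta}\Big]\right|\le3\eta\tau. \tag{7}$$

The exact value (SI S3.3) is

$$1-2\mathcal O={}_1F_2\Big(a;\,a+\frac{i\delta}{2\eta},\,a-\frac{i\delta}{2\eta};\,-\frac{V_0^2}{\eta^2}\Big),\qquad a=\frac{\gamma+\eta}{2\eta}. \tag{8}$$

This function already occurs in Ref. 6, and we use it as a check. Its second-order term is SI equ. 8 of Ref. 1. Its fourth-order contribution to $\mathcal O$ is

$$-\frac{V_0^4\,(1+\gamma/\eta)(3+\gamma/\eta)}{[\delta^2+(\gamma+\eta)^2][\delta^2+(\gamma+3\eta)^2]}.$$

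At $\gamma=\delta=0$ this equals $-V_0^4/3\eta^4$, as the Rabi solution $\sin^2(V_0/\eta)$ requires. It corrects SI equ. 9 of Ref. 1, which gives $-V_0^4/9\eta^4$ there.

*Adiabatic basis.* At constant amplitude, equ. 6 acquires the factor $\omega^2/(\omega_{12}^2+4V^2)$. The coherent transition probability never exceeds $\omega^2/(\omega_{12}+|\delta|)^2$, so neither does $\alpha$. For a mode well below the gap, equ. 5 is therefore accurate for every $V$ and every $\tau$.

For the damped mode, define

$$S=\frac{\gamma\,\omega^2}{2\eta\,(\omega_{12}^2-\Lambda^2)}\,\ln\frac{1+4V_0^2/\Lambda^2}{1+4V_0^2/\omega_{12}^2}, \tag{9}$$

extended by continuity to $\Lambda=\omega_{12}$. Then, for all $V_0$, $\omega$ and $\omega_{12}$ (SI S4),

$$\Big|\mathcal O-\tfrac12(1-e^{-S})\Big|\le3\lambda\tau,\qquad\lambda=\eta\big(1+\min\{1,\eta/|\omega|\}\big)\le2\eta. \tag{10}$$

The exponent $S$ stays finite as $V_0\to\infty$. Unlike in the fixed basis, a strong stimulation therefore need not equalize the populations. For example, take $\omega_{12}=0.12$ eV, $\omega=0.02$ eV, $\tau=20$ fs and $\eta=0.001\ \mathrm{fs}^{-1}$. Equ. 10 then gives $\mathcal O=0.27\pm0.07$ for all sufficiently large $V_0$.

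The problem can also be solved exactly, for any $\eta\tau$. Let $\tan\theta_0=2V_0/\omega_{12}$. Then

$$1-2\mathcal O=\cos\theta_0\sum_{m=0}^\infty\sin^{2m}\!\theta_0\sum_{k=0}^m\binom mk\omega_{12}^{2k}\,\hat q_k, \tag{11}$$

where the rational coefficients $\hat q_k$ follow from the two-component recurrence in equ. 23. The series converges geometrically for every $V_0$. To lowest order in $V_0$,

$$\mathcal O=\frac{V_0^2(\omega^2+\eta^2)}{\omega_{12}^2}\,\frac{1+\gamma/\eta}{\delta^2+(\gamma+\eta)^2}+O(V_0^4). \tag{12}$$

This is equ. 5 of Ref. 1 with $\omega^2$ replaced by $\omega^2+\eta^2$. The extra term is the non-adiabatic coupling caused by the decay of the amplitude.

At high frequency the exact solution gives

$$\lim_{\omega\to\infty}(1-2\mathcal O)=(\cos\theta_0)^{1+\gamma/\eta}, \tag{13}$$

whereas $e^{-S}\to(\cos\theta_0)^{\gamma/\eta}$. At $S=1$ the error in equ. 10 is thus $(1-e^{-\eta\tau})/2e$, so its order in $\eta\tau$ cannot be improved. Equ. 13 also shows that $\int\mathcal O\,d\omega$ diverges. The sum rule observed in Ref. 1 for this basis can hold only approximately, within a finite frequency window.

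*Multi-external stimulations.* The exact solution extends to any finite number of modes. Set $\kappa=0$ for the fixed basis and $\kappa=1/\omega_{12}$ for the adiabatic basis. Let $f=2V(t)$, $f_*=2\sum_s|V_s|$ and $\sigma=\kappa^2f_*^2/(1+\kappa^2f_*^2)$. For all couplings and all $\gamma\ge0$,

$$1-2\mathcal O=\sqrt{1+\kappa^2|f(0)|^2}\;\sum_{m=0}^\infty\sum_{k=0}^m\binom mk\sigma^{m-k}(1-\sigma)^{k+1}q_k(0). \tag{14}$$

Each $q_k(t)$ is a finite sum of exponentials generated by equ. 22 (SI S3).

When decoherence is fast, a simpler formula suffices. It also allows a separate decoherence time $\tau_{ij}=\tau_{ji}\le\tau$ for each pair of the $N$ levels. Let $W=\mathcal QK$, let $w$ bound its operator norm at all times, and put $x=2w\tau$. In equ. 4, replace $R_{ij}$ by the usual second-order rates [1,9]

$$k_{ij}(t)=2\,\mathrm{Re}\int_0^tW_{ij}^*(t)W_{ij}(s)\,e^{-\int_s^t[i(K_{ii}-K_{jj})+1/\tau_{ij}]dt'}ds. \tag{15}$$

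Then, for all times (SI S5),

$$\|p-n\|_2\le\frac{\beta\,\sqrt{1-1/N}}{2\sqrt{1-\beta}},\qquad\beta=\begin{cases}x^2,&N=2,\\x+x^2,&N>2,\end{cases} \tag{16}$$

provided $\beta<1$. For the TLS this reads

$$\Big|\mathcal O-\tfrac12\big(1-e^{-2\int_0^\infty k_{12}dt}\big)\Big|\le\frac{w^2\tau^2}{\sqrt{1-4w^2\tau^2}}. \tag{17}$$

In the adiabatic basis $W$ is the exact non-adiabatic coupling, so no condition $|V|\ll\omega_{12}$ is needed.

*A real example: monolayer $\mathit{WS_2}$.* Ref. 1 models $\mathrm{WS_2}$ by two phonons of energies 0.046 and 0.020 eV, with couplings 0.007 and 0.016 eV. The gaps considered are 0.056, 0.067 and 0.12 eV. Equ. 14 solves this model at these couplings for every $\tau$.

To apply equ. 17, note that

$$|W_{12}|=\frac{|\langle g_1|\dot H|g_2\rangle|}{E_2-E_1}\le\frac1{\omega_{12}}\sum_s|V_s|\sqrt{\omega_s^2+\eta^2},$$

where $E_{1,2}$ are the instantaneous energies. With $\eta=0.001\ \mathrm{fs}^{-1}$ this gives $w=11.5$, $9.6$ and $5.4$ meV for the three gaps. For $\tau\le10$ fs, the error of equ. 17 is then at most 0.033, 0.023 and 0.007, respectively. These figures evaluate the bound for the model Hamiltonian; no simulation was performed.

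In summary, FGR with decoherence has a non-perturbative form whose error is controlled by the single number $\alpha$, uniformly in time, system size and coupling strength. For the TLS we have replaced the weak-coupling expansions by an exact convergent series, and by elementary line shapes with explicit error bounds. Equ. 5 assumes a common decoherence time and is informative only when $\alpha$ is small. Different decoherence times are covered by equ. 16 under a stronger condition. Detailed balance remains to be included.

## Supporting Information

**S1. Stability estimate.**

We use the Hilbert–Schmidt norm and inner product on Hermitian matrices, and identify vectors with diagonal matrices. Suppose $\dot E=\mathcal LE+J$, where $E(0)=0$ and $J$ is off-diagonal. The commutator preserves the norm, so

$$\tfrac12\tfrac d{dt}\|E\|^2\le-\gamma\|\mathcal QE\|^2+\|\mathcal QE\|\,\|J\|\le\frac{\|J\|^2}{4\gamma}.$$

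Hence

$$\|E(t)\|^2\le\frac\tau2\int_0^t\|J\|^2ds. \tag{18}$$

The same argument applies with pair-dependent times $\tau_{ij}\le\tau$.

**S2. Derivation of the general rule.**

**S2.1: Averaged propagator.** For diagonal $y$ define

$$\Phi(t)y=e^{-\gamma t}U(t,0)\,y\,U^\dagger(t,0)+\gamma\int_0^te^{-\gamma(t-s)}U(t,s)\,y\,U^\dagger(t,s)\,ds.$$

Then $\Phi(0)y=y$ and $\dot\Phi y=-i[K,\Phi y]-\gamma\Phi y+\gamma y$. Since $\Phi$ is an average of unitary conjugations, $\|\Phi y\|\le\|y\|$ and the matrix $T=\mathcal P\Phi$ is doubly stochastic.

Put $L=1-T$. For $i\neq j$ we have $R_{ij}=\gamma T_{ij}$. Thus equ. 4 is $\dot n=-\gamma Ln$, and $\alpha=\sup_t\max_jL_{jj}$. If $\alpha=0$, then $\Phi y=y$ and $p=n$. We now assume $0<\alpha<1/2$.

The matrix $1-L/\alpha$ is also doubly stochastic, so its norm is at most 1. Expanding $\|y-Ly/\alpha\|^2\le\|y\|^2$, and likewise for the transpose, gives

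$$\|Ly\|^2\le2\alpha\langle y,Ly\rangle,\qquad\|L^{\mathsf T}y\|^2\le2\alpha\langle y,Ly\rangle. \tag{19}$$

In particular $\|L\|\le2\alpha$, and $T$ is invertible. Moreover,

$$\|\mathcal Q\Phi y\|^2\le\|y\|^2-\|Ty\|^2\le2\langle y,Ly\rangle\le4\alpha\|y\|^2.$$

**S2.2: Error bound.** Introduce an auxiliary vector $m$ by $T\dot m=-\gamma Lm$ and $m(0)=p(0)$. Then

$$\tfrac d{dt}(\Phi m)-\mathcal L\Phi m=\gamma Lm+\Phi\dot m=\mathcal Q\Phi\dot m.$$

The residual is purely off-diagonal, so equ. 18 applies.

To bound it, put $y=T^{-1}m$. Since $L$ commutes with $T$, we have $\dot m=-\gamma Ly$. By equ. 19,

$$\tfrac d{dt}\|m\|^2=-2\gamma\big(\langle y,Ly\rangle-\|Ly\|^2\big)\le-\frac{1-2\alpha}{\alpha\gamma}\|\dot m\|^2.$$

Integrating and using $\|p(0)\|\le1$ gives

$$\int_0^\infty\|\dot m\|^2dt\le\frac{\alpha\gamma}{1-2\alpha}. \tag{20}$$

Equ. 18 now yields $\|D-\Phi m\|^2\le2\alpha^2/(1-2\alpha)$.

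Next, the difference $h=m-n$ obeys $\dot h=-\gamma Lh+L\dot m$. By equ. 19,

$$\tfrac12\tfrac d{dt}\|h\|^2\le-\frac\gamma{2\alpha}\|L^{\mathsf T}h\|^2+\|L^{\mathsf T}h\|\,\|\dot m\|\le\frac\alpha{2\gamma}\|\dot m\|^2.$$

Equ. 20 therefore gives $\|h\|^2\le\alpha^2/(1-2\alpha)$. Since $p-n=\mathcal P(D-\Phi m)+Th-Ln$,

$$\|p-n\|\le\frac{(1+\sqrt2)\,\alpha}{\sqrt{1-2\alpha}}+2\alpha.$$

For $\alpha\le1/4$ the right side is below $5.5\alpha$. For $\alpha>1/4$, any two probability vectors satisfy $\|p-n\|\le\sqrt2<6\alpha$. This proves equ. 5.

**S2.3: Optimality.** Take $N=2$, $p(0)=(1,0)$ and a constant $K=\frac12(v\sigma_x+\delta\sigma_z)$. As $\tau\to\infty$, $\alpha$ tends to $\alpha_0=v^2/(v^2+\delta^2)$. On bounded time intervals, $p_2$ tends to $\alpha_0\sin^2(\sqrt{v^2+\delta^2}\,t/2)$, which rises to $\alpha_0$ and returns to zero.

A rate equation that keeps equal populations stationary has $R_{12}=R_{21}$. If these rates are non-negative, $n_2$ is non-decreasing. In the limit, its error thus reaches $\alpha_0/2$, and $\|p-n\|$ reaches $\alpha_0/\sqrt2$. The value of $\alpha_0$ can be arbitrarily small.

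**S3. Exact solution of the TLS.**

**S3.1: Recursion.** Up to a constant, $H=\frac12\mathbf h\cdot\boldsymbol\sigma$ with $h_x-ih_y=f$ and $h_z=-\omega_{12}$. The Bloch vector of $|g_1\rangle$ is

$$\mathbf e=\frac{(-\kappa h_x,-\kappa h_y,1)}{\sqrt{1+\kappa^2|f|^2}}.$$

Equ. 1 becomes $\dot{\mathbf r}=\mathbf h\times\mathbf r-\gamma\mathbf r+\gamma\mathbf e(\mathbf e\cdot\mathbf r)$, with $\mathbf r(0)=\mathbf e(0)$.

Let $\mathbf X$ solve the adjoint equation

$$-\dot{\mathbf X}=\mathcal L^\dagger\mathbf X\equiv-\mathbf h\times\mathbf X-\gamma\mathbf X+\gamma\mathbf e(\mathbf e\cdot\mathbf X),\qquad\mathbf X(\infty)=\hat{\mathbf z}.$$

The product $\mathbf X\cdot\mathbf r$ is conserved, so $1-2\mathcal O=r_z(\infty)=\mathbf X(0)\cdot\mathbf e(0)$. Introduce $c=X_x-iX_y$, $z=X_z$ and $q=\mathbf e\cdot\mathbf X/\sqrt{1+\kappa^2|f|^2}$. They satisfy

$$\begin{aligned}-\dot c&=-(\gamma+i\omega_{12})c-f(iz+\gamma\kappa q),\\-\dot z&=\mathrm{Im}(f^*c)+\gamma(q-z),\\z-q&=\kappa\,\mathrm{Re}(f^*c)+\kappa^2|f|^2q.\end{aligned} \tag{21}$$

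Scale $f\to\nu f$ and expand $z=\sum z_k\nu^{2k}$, $q=\sum q_k\nu^{2k}$ and $c=\sum c_k\nu^{2k+1}$. Starting from $z_0=q_0=1$, equ. 21 gives

$$\begin{aligned}c_k(t)&=-\int_t^\infty e^{-(\gamma+i\omega_{12})(s-t)}f\,(iz_k+\gamma\kappa q_k)\,ds,\\d_k&=\kappa\,\mathrm{Re}(f^*c_k)+\kappa^2|f|^2q_k,\\z_{k+1}(t)&=\int_t^\infty[\mathrm{Im}(f^*c_k)-\gamma d_k]\,ds,\qquad q_{k+1}=z_{k+1}-d_k.\end{aligned} \tag{22}$$

Every integrand is a finite sum of decaying exponentials, so no denominator vanishes.

**S3.2: Convergence.** The operator $\mathcal L_\nu^\dagger$ is rational in $\nu$, and its only denominator is $1+\nu^2\kappa^2|f(t)|^2$. Consider complex $\nu$ with $\kappa^2f_*^2\,\mathrm{Re}\,\nu^2>-1/2$. There the denominator has real part above $1/2$. Hence $\|\mathcal L_\nu^\dagger-\mathcal L_0^\dagger\|\le Ce^{-\eta t}$, with $C$ locally uniform in $\nu$ and independent of the frequencies $\omega_s$.

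The constant operator $\mathcal L_0^\dagger$ generates contractions and annihilates $\hat{\mathbf z}$. The adjoint problem is therefore equivalent to

$$\mathbf X(t)=\hat{\mathbf z}+\int_t^\infty e^{\mathcal L_0^\dagger(s-t)}(\mathcal L_\nu^\dagger-\mathcal L_0^\dagger)\mathbf X(s)\,ds.$$

The $j$-th term of its iteration series is bounded by $(C/\eta)^j/j!$. Thus $\mathbf X$ exists and is holomorphic in $\nu$. Changing the sign of $\nu$ only reverses $X_x$ and $X_y$, so $q(0)$ is holomorphic in $\nu^2$.

For $\kappa=0$ this function is entire, and equ. 14 is its Taylor series. For $\kappa\ne0$ we use Euler's transformation [15]. The substitution $\kappa^2f_*^2\nu^2=\zeta/(1-\zeta)$ maps the disc $|\zeta|<1$ onto the half-plane above. The expansion

$$\frac{q(0)}{1-\zeta}=\sum_m\zeta^m\sum_{k\le m}\binom mk\frac{q_k(0)}{(\kappa f_*)^{2k}}$$

therefore converges in the whole disc. The physical value $\nu=1$ corresponds to $\zeta=\sigma<1$. This proves equ. 14, with geometric convergence.

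**S3.3: One mode.** Put $v=2V_0e^{-\eta t}$ and $\Gamma_k=\gamma+(2k+1)\eta$. Equ. 22 is solved by $z_k=\hat z_kv^{2k}$, $q_k=\hat q_kv^{2k}$ and $d_k=\hat d_kv^{2k+2}$, with

$$c_k=-v^{2k+1}e^{i\omega t}\,\frac{i\hat z_k+\gamma\kappa\hat q_k}{\Gamma_k-i\delta}.$$

The coefficients start from $\hat z_0=\hat q_0=1$ and obey

$$\begin{aligned}\hat d_k&=\kappa\,\frac{\delta\hat z_k-\gamma\kappa\Gamma_k\hat q_k}{\Gamma_k^2+\delta^2}+\kappa^2\hat q_k,\\\hat z_{k+1}&=-\frac1{2(k+1)\eta}\left[\frac{\Gamma_k\hat z_k+\gamma\kappa\delta\hat q_k}{\Gamma_k^2+\delta^2}+\gamma\hat d_k\right],\qquad\hat q_{k+1}=\hat z_{k+1}-\hat d_k.\end{aligned} \tag{23}$$

For $\kappa=0$, the ratio $\hat z_{k+1}/\hat z_k$ is that of the series in equ. 8. For $\kappa=1/\omega_{12}$, equ. 14 becomes equ. 11. The first step of the recurrence gives

$$-2\hat q_1-\kappa^2=\frac{\Gamma_0}{\eta}\,\frac{(1+\kappa\delta)^2+\kappa^2\eta^2}{\Gamma_0^2+\delta^2},$$

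which is the coefficient of $V_0^2$ in $\mathcal O$ and yields equ. 12.

As $\omega\to\infty$, both fractions with denominator $\Gamma_k^2+\delta^2$ in equ. 23 vanish. The limiting generating functions obey $z=(1+\kappa^2v^2)q$ and $\eta v\,\partial_vz=-\gamma\kappa^2v^2q$. Hence $q=(1+\kappa^2v^2)^{-1-\gamma/2\eta}$. The bounds in S3.2 are uniform in $\omega$, so Vitali's theorem extends this limit to every $V_0$. This proves equ. 13.

**S4. Derivation of the line shapes.**

In the frame rotating at $\omega$, the Bloch vector precesses about $(v,0,\delta)$. Define $\tan\theta=\kappa v$ and $g=1+\kappa\delta$. Take the moving axes $\mathbf e_1=(\cos\theta,0,\sin\theta)$, $\mathbf e_2=\hat{\mathbf y}$ and $\mathbf e_3=\mathbf e=(-\sin\theta,0,\cos\theta)$. In components along these axes,

$$\dot{\mathbf r}=\mathbf B\times\mathbf r-\gamma\mathbf r_\perp,\qquad\mathbf B=(gv\cos\theta,\ \dot\theta,\ \delta\cos\theta-v\sin\theta).$$

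Here $\dot\theta=-\eta\sin\theta\cos\theta$ and $|\mathbf B|^2=\delta^2+v^2+\dot\theta^2$. Since $\frac d{dt}|\mathbf r|^2=-2\gamma|\mathbf r_\perp|^2$, we have $|\mathbf r|\le1$ and $\int_0^\infty|\mathbf r_\perp|^2dt\le\tau/2$.

At constant amplitude, $\dot\theta=0$ and $|U_{21}(t,s)|^2=(B_1^2/|\mathbf B|^2)\sin^2[|\mathbf B|(t-s)/2]$. Inserting this in equ. 3 gives $R\to\gamma\ell_0/2$, where

$$\ell_0=\frac{g^2v^2}{(1+\kappa^2v^2)(\Lambda^2+v^2)}.$$

This is equ. 6 and its adiabatic counterpart. The bound on $B_1^2/|\mathbf B|^2$ quoted in the main text follows from $(\omega_{12}^2+v^2)(\delta^2+v^2)\ge v^2(\omega_{12}+|\delta|)^2$.

For the damped mode, identify transverse vectors with complex numbers and define

$$\xi=\frac{i(B_1+iB_2)}{\gamma+iB_3},\qquad\ell=\frac{|\xi|^2}{1+|\xi|^2},\qquad\mathbf u=\frac{\mathbf e_3+\xi}{1+|\xi|^2},\qquad\boldsymbol\psi=\mathbf e_3-\mathbf u.$$

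With $\mathcal L^\dagger\mathbf X=-\mathbf B\times\mathbf X-\gamma\mathbf X_\perp$, substitution gives $\mathcal L^\dagger\mathbf u=-\gamma\ell\,\mathbf e_3$ and $\psi_3=|\boldsymbol\psi|^2=\ell$.

We first show that $\boldsymbol\psi$ varies slowly. Writing $\xi=iv(g-i\eta\kappa\cos\theta)/[\gamma/\cos\theta+i(\delta-\kappa v^2)]$ and differentiating gives

$$-\frac{\dot\xi}{\eta\xi}=\frac{\gamma\cos^2\theta+i(\delta\cos\theta+v\sin\theta)}{\gamma+iB_3}+\frac{i\eta\kappa\sin^2\theta\cos\theta}{g-i\eta\kappa\cos\theta}.$$

The first term has modulus at most $\sqrt{\gamma^2+|\mathbf B|^2}/|\gamma+iB_3|=\sqrt{1+|\xi|^2}$. The second vanishes in the fixed basis, and has modulus at most $\min\{1,\eta/|\omega|\}$ in the adiabatic basis. The vector $\mathbf u$ is the inversion of $\mathbf e_3+\xi$ in the unit sphere, so $|\dot{\boldsymbol\psi}|=|\dot\xi|/(1+|\xi|^2)$. Therefore

$$|\dot{\boldsymbol\psi}|\le\lambda|\boldsymbol\psi|,\qquad|\dot\ell|\le2\lambda\ell,$$

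with $\lambda$ as in equ. 10, or $\lambda=\eta$ in the fixed basis. Define $\Sigma(t)=\gamma\int_t^\infty\ell\,ds$. Since $\ell(\infty)=0$, it follows that $\gamma\ell\le2\lambda\Sigma$.

Now put $\mathbf J=\frac d{dt}(e^{-\Sigma}\boldsymbol\psi)$ and $Y=e^{-\Sigma}\ell$, so that $J_3=\dot Y$. The equation of motion gives $\frac d{dt}(e^{-\Sigma}\mathbf u\cdot\mathbf r)=-\mathbf J\cdot\mathbf r$. Integrating from $\mathbf r(0)=\mathbf e_3$,

$$\big|r_3(\infty)-e^{-\Sigma(0)}\big|\le Y(0)+\int_0^\infty|\dot Y|\,dt+\Big(\frac\tau2\int_0^\infty|\mathbf J|^2dt\Big)^{1/2}. \tag{24}$$

Since $Y(\infty)=0$, the first two terms add up to $2\int\max(-\dot Y,0)\,dt$. We have $-\dot Y\le2\lambda Y$ and $\int Y\,dt\le\tau$, so their sum is at most $4\lambda\tau$.

For the last term, $|\mathbf J|^2\le e^{-2\Sigma}\ell(\gamma\ell+\lambda)^2\le\lambda^2e^{-2\Sigma}(2\Sigma+1)^2\ell$. Changing the integration variable to $\Sigma$ gives $\int|\mathbf J|^2dt\le\frac52\lambda^2\tau$. The right side of equ. 24 is thus at most $(4+\sqrt5/2)\lambda\tau$.

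Finally, $\ell=(B_1^2+\dot\theta^2)/(\Lambda^2+v^2+\dot\theta^2)$, so $0\le\ell-\ell_0\le\tau^2\dot\theta^2$. Because $\int\dot\theta^2dt\le\eta/2$, the exponent $\Sigma(0)$ exceeds

$$S=\gamma\int_0^\infty\ell_0\,dt=\frac{\gamma g^2}{2\eta(1-\kappa^2\Lambda^2)}\ln\frac{1+4V_0^2/\Lambda^2}{1+4\kappa^2V_0^2}$$

by at most $\eta\tau/2$. Altogether $|1-2\mathcal O-e^{-S}|\le(9+\sqrt5)\lambda\tau/2<6\lambda\tau$. The choices $\kappa=0$ and $\kappa=1/\omega_{12}$ give equ. 7 and equ. 10.

**S5. Second-order rates.**

Split $\mathcal L=\mathcal L_0+\mathcal W$, where $\mathcal W=-i[W,\cdot\,]$ and $\|\mathcal W\|\le2w$. The operator $\mathcal L_0$ multiplies each off-diagonal element by $-i(K_{ii}-K_{jj})-1/\tau_{ij}$ and annihilates diagonal matrices.

Define a map $A(t)$ from diagonal to off-diagonal matrices by $\dot A=\mathcal L_0A+\mathcal W\mathcal P$ and $A(0)=0$. Then $\|A\|\le x$. Writing out the matrix elements shows that the rate equation with the rates of equ. 15 is $\dot n=\mathcal P\mathcal WAn$.

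For $\tilde D=n+An$, the residual is

$$J=\dot{\tilde D}-\mathcal L\tilde D=(A\mathcal P-\mathcal Q)\mathcal WAn.$$

It is off-diagonal and satisfies $\|J\|\le\beta\gamma\|An\|$ with $\beta=x+x^2$. For $N=2$ we have $\mathcal Q\mathcal W\mathcal Q=0$, and $\beta=x^2$ suffices. Consequently,

$$\tfrac12\tfrac d{dt}\|\tilde D\|^2\le-\gamma(1-\beta)\|An\|^2,\qquad\int_0^\infty\|An\|^2dt\le\frac{\tau\|p(0)\|^2}{2(1-\beta)}.$$

Equ. 18 then gives $\|D-\tilde D\|\le\beta\|p(0)\|/(2\sqrt{1-\beta})$.

Both evolutions leave equal populations unchanged. We may therefore subtract $1/N$ from each component of $p(0)$, which leaves a vector of norm at most $\sqrt{1-1/N}$. This proves equ. 16. For $N=2$, we have $n_1-n_2=\exp(-2\int_0^tk_{12}\,ds)$ and $|p_2-n_2|=\|p-n\|/\sqrt2$, which gives equ. 17.

If $\mathcal L_0$ is replaced by $\mathcal Q\mathcal L\mathcal Q$ in the definition of $A$, the term $\mathcal Q\mathcal WAn$ cancels from $J$. The resulting rates extend Moser's all-order kinetic network [10] to time-dependent Hamiltonians, and they satisfy equ. 16 with $\beta=x^2$ for every $N$.

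## References

1. C. Zheng and F. Zheng, The effects of decoherence on Fermi's golden rule, arXiv:2511.21238 (2025).
2. J. Kang and L.-W. Wang, Phys. Rev. B **99**, 224303 (2019).
3. H. M. Jaeger, S. Fischer and O. V. Prezhdo, J. Chem. Phys. **137**, 22A545 (2012).
4. O. A. Ilinskaya, O. V. Ivakhnenko, A. I. Ryzhov, O. Yu. Kitsenko and S. N. Shevchenko, arXiv:2607.03779 (2026).
5. E. S. Kyoseva and N. V. Vitanov, Phys. Rev. A **71**, 054102 (2005).
6. G. S. Vasilev, P. A. Ivanov and N. V. Vitanov, arXiv:1402.5648 (2014); K. N. Zlatanov, G. S. Vasilev, P. A. Ivanov and N. V. Vitanov, Phys. Rev. A **92**, 043404 (2015).
7. J. E. Avron, M. Fraas, G. M. Graf and P. Grech, Commun. Math. Phys. **305**, 633 (2011); M. Fraas and L. Hänggli, arXiv:1606.00559 (2016).
8. X. D. Trinh, I. Septembre and H.-C. Nguyen, arXiv:2602.04633 (2026).
9. B. Bidégaray-Fesquet, F. Castella, E. Dumas and M. Gisclon, arXiv:math/0403298 (2004).
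10. D. K. Moser, arXiv:1201.5761 (2012).
11. T. Ikeuchi and T. Mori, arXiv:2604.21366 (2026).
12. R. Karplus and J. Schwinger, Phys. Rev. **73**, 1020 (1948).
13. A. G. Kofman and G. Kurizki, Nature **405**, 546 (2000).
14. S. Ciuchi, S. Fratini and D. Mayou, Phys. Rev. B **83**, 081202(R) (2011).
15. G. H. Hardy, *Divergent Series* (Oxford University Press, 1949).
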